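\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\let\geq\geqslant
\let\leq\leqslant
\let\epsilon\varepsilon
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark*}{Remark}

\title{On the Size of Unavoidable Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the largest digraph contained in every tournament on~$n$ vertices has $n\log_2 n-n\log_2\mathrm{e}+o(n)$ arcs, even if it is required to be spanning and weakly connected. Thus the upper bound given by the random tournament is sharp in its linear term, which closes the gap of order~$n\log\log n$ left by Linial, Saks and S\'os in~1983. We also show that the least oriented Ramsey number of a digraph with at least~$\rho$ arcs per vertex is~$(1+o(1))2^\rho$. The proofs rest on a finite version of the argument by which Coregliano and Razborov counted transitive subtournaments and forced quasi-randomness.
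\end{abstract}

A random object is the first place to look for a host that misses a given pattern, and the expected number of copies tells us how dense the pattern should be for this to succeed. It is much harder to decide whether the resulting bound is the truth, since the pattern must then be found in every host, whatever its structure.

For tournaments, this question has been pursued along two lines. A digraph~$D$ is \emph{$n$-unavoidable} if every tournament on~$n$ vertices contains it as a (not necessarily induced) subdigraph. In the first line of work, $D$ is given and one looks for the least such~$n$, the \emph{oriented Ramsey number}~$\vec r(D)$. For the transitive tournament~$\Tr_k$ of order~$k$, Stearns~\cite{Ste} and Erd\H{o}s and Moser~\cite{ErM} placed this number between~$2^{(k-1)/2}$ and~$2^{k-1}$. Paths, trees and other sparse digraphs have a large literature of their own, see e.g.~\cite{Red,KMO,powers,FHW,blowups}.

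In the second line, $n$ is given and we are free to design~$D$. How many arcs can an $n$-unavoidable digraph have? Write~$v(D)$ and~$e(D)$ for the numbers of vertices and arcs of~$D$. If~$D$ is $n$-unavoidable and~$v(D)=s$, then the expected number $2^{-e(D)}n!/(n-s)!$ of embeddings of~$D$ in the random tournament is at least~$1$. Hence\footnote{All logarithms are binary.}
\begin{equation}\label{eq:first}
  e(D)\leq\log\frac{n!}{(n-s)!}\leq s\log n.
\end{equation}
Linial, Saks and S\'os~\cite{LSS} introduced the maximum number~$f(n)$ of arcs in an $n$-unavoidable digraph, and the corresponding maximum~$g(n)$ over weakly connected digraphs with exactly~$n$ vertices. They proved that
\begin{equation}\label{eq:lss}
  n\log n-c_2n\log\log n\leq g(n)\leq f(n)\leq n\log n-c_1n
\end{equation}
for some positive constants~$c_1,c_2$. This left open even the order of magnitude of~$n\log n-f(n)$. We know of no later improvement, and the lower bound in~\eqref{eq:lss} is still the one quoted in the recent paper~\cite{blowups}.

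\bigskip

In this note we determine the second term of both functions, including its constant. Put
$$
  \epsilon(n)=\frac{\log\log n}{(\log n)^{1/5}}.
$$
Our main result is that
\begin{equation}\label{eq:main}
  \log n!-O(n\epsilon(n))\leq g(n)\leq f(n)\leq\log n!,
\end{equation}
so that~$f(n)$ and~$g(n)$ are both equal to $n\log n-n\log\mathrm{e}+o(n)$. More generally, the first inequality in~\eqref{eq:first} is sharp up to~$o(s)$ whenever $(\log n)^6\leq s\leq n$.

All this follows from a statement about the first line of work. By~\eqref{eq:first}, a digraph with at least~$\rho$ arcs per vertex has oriented Ramsey number at least~$2^\rho$ (cf.~\cite{ErM,blowups}). We show that
\begin{equation}\label{eq:ramsey}
  \min\{\vec r(D): e(D)\geq\rho\, v(D)\}=(1+o(1))2^\rho\qquad(\rho\to\infty).
\end{equation}
In other words, there are dense digraphs for which the simplest probabilistic bound is correct up to a factor~$1+o(1)$.

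\medskip

The method comes from the work of Coregliano and Razborov~\cite{CoR}. By passing to common out-neighborhoods and applying Jensen's inequality, they showed that the density of~$\Tr_k$ in a large tournament is asymptotically at least its density in the random one. For~$k\geq4$ they also observed that equality in Jensen's inequality forces the sizes of these neighborhoods to concentrate, which makes the tournament quasi-random in the sense of Chung and Graham~\cite{ChG}. Fox, Himwich, Mani and Zhou~\cite{FHMZ} extended the counting statement to other digraphs, among them those obtained from~$\Tr_k$ by adding dominating vertices.

Both halves of this argument are used here. Our basic digraph consists of many disjoint, almost complete copies of~$\Tr_k$ lying in the common neighborhood of about~$\log n-k/2$ further vertices. In a random tournament such a neighborhood has about~$2^{k/2}$ elements, which is just enough to hold these copies. In an arbitrary tournament, a small irregularity of degrees is raised by Jensen's inequality to a power of order~$\log n$. It thus produces a neighborhood with about~$2^k$ elements, where Stearns's bound finishes the job. If there is no such irregularity, the count of transitive subtournaments becomes accurate enough for a second moment computation.

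Deriving quasi-randomness from the absence of a pattern, and then using it to count, is also the scheme of the bounds on Ramsey numbers due to Thomason~\cite{Tho} and Conlon~\cite{Con}. Our second moment computation is modelled on the classical one for cliques in random graphs~\cite{BoE}. The last step, a greedy packing of small dense pieces, is the standard route to bounds like~\eqref{eq:lss}, and we claim no novelty for it.

The plan of the note is as follows. Section~\ref{sec:qr} fixes the notation, defines the digraphs we work with, and shows that a tournament avoiding one of them is quasi-random in a strong sense (Theorem~\ref{thm:qr}). In Section~\ref{sec:density} we embed these digraphs (Theorem~\ref{thm:embed}) and obtain~\eqref{eq:ramsey} (Theorem~\ref{thm:density}). Section~\ref{sec:order} treats digraphs with a prescribed number of vertices and completes the proof of~\eqref{eq:main} (Theorems~\ref{thm:order} and~\ref{thm:connected}).

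\section{Quasi-Randomness in Finite Tournaments}\label{sec:qr}

Let~$T$ be a tournament with vertex set~$V$. A \emph{frame} is a pair~$(P,Q)$ of disjoint subsets of~$V$. Its \emph{type} is~$(|P|,|Q|)$, its \emph{vertices} are the elements of~$P\cup Q$, and its \emph{size} is~$|P|+|Q|$. The \emph{neighborhood}~$N(P,Q)$ consists of the vertices that are beaten by every vertex of~$P$ and beat every vertex of~$Q$; it is disjoint from~$P\cup Q$. We abbreviate $N^+(X)=N(X,\emptyset)$ and $N^-(X)=N(\emptyset,X)$. A subscript denotes intersection, as in $N_A(P,Q)=N(P,Q)\cap A$, and~$T[A]$ is the subtournament induced by~$A$. Finally, $[k]=\{1,\ldots,k\}$.

We use the following classical facts. Every tournament on~$2^{k-1}$ vertices contains~$\Tr_k$~\cite{Ste}, and every tournament has a directed Hamiltonian path~\cite{Red}. By Tur\'an's theorem, a graph with~$a\geq1$ vertices and~$b$ edges has an independent set of size at least~$a^2/(a+2b)$; for this and for Chernoff's bound see~\cite{AlS}. The next two lemmas are also standard, the second being the convexity argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

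\begin{lemma}\label{lem:halving}
If~$A\subseteq V$ and~$|A|+1\geq2^{a+b}$, then there is a frame~$(P,Q)$ of type~$(a,b)$ with vertices in~$A$ such that $|N_A(P,Q)|+1\geq2^{-a-b}(|A|+1)$.
\end{lemma}

\begin{proof}
A tournament on~$m\geq1$ vertices has a vertex of outdegree at least~$(m-1)/2$ and a vertex of indegree at least~$(m-1)/2$. Starting from~$T[A]$, pass~$a$ times to such an out-neighborhood and then~$b$ times to such an in-neighborhood. Each step divides~$m+1$ by at most~$2$.
\end{proof}

\begin{lemma}\label{lem:jensen}
Let~$A_1,\ldots,A_L$ be subsets of a finite nonempty set~$A$, each of size at least~$\beta|A|$, and let~$r$ be an integer with~$1\leq r\leq\beta L$. Then there is an $r$-element set~$I\subseteq[L]$ with $\bigl|\bigcap_{i\in I}A_i\bigr|\geq(\beta-r/L)^r|A|$.
\end{lemma}

\begin{proof}
Choose~$I$ uniformly at random. An element that lies in~$d$ of the sets belongs to the intersection with probability $\binom dr/\binom Lr\geq(\max\{d-r,0\}/L)^r$. The last expression is convex and nondecreasing in~$d$, and the average of~$d$ is at least~$\beta L$. Now apply Jensen's inequality.
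\end{proof}

We can now define our digraphs. Throughout, $k$ is an integer larger than a suitable absolute constant, and~$\ell$ is an integer with
\begin{equation}\label{eq:ell}
  \frac{k(k-2)}2\leq\ell\leq\binom k2.
\end{equation}
Put $h=\ell-\binom{k-1}2$, so that~$0\leq h\leq k-1$.
\begin{enumerate}
\item The digraph~$F$ has vertex set~$[k]$. Its arcs are~$i\to j$ for $1\leq i<j\leq k-1$ and~$i\to k$ for~$1\leq i\leq h$. Thus~$F$ is a subdigraph of~$\Tr_k$ with~$\ell$ arcs.\footnote{The freedom in~$\ell$ is needed only because~$\log n$ may have any fractional part. On first reading one may take~$F=\Tr_k$.}
\item The digraph~$H_t$ consists of~$k^{20}$ disjoint copies of~$F$, together with~$t$ new vertices that beat all vertices of these copies and~$t$ new vertices that are beaten by all of them.
\end{enumerate}
For~$t\geq1$ the digraph~$H_t$ is weakly connected, and
\begin{equation}\label{eq:size}
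  v(H_t)=k^{21}+2t,\qquad e(H_t)=k^{21}(2t+\ell/k).
\end{equation}
A tournament contains~$H_t$ exactly when the neighborhood of some frame of type~$(t,t)$ contains~$k^{20}$ disjoint copies of~$F$. A single oversized neighborhood is enough for this.

\begin{lemma}\label{lem:gain}
Suppose that~$T$ has a frame~$(P,Q)$ of type~$(a,b)$, where~$a,b\leq t$, with $|N(P,Q)|\geq2^{k}\cdot2^{2t-a-b}$. Then~$T$ contains~$H_t$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:halving}, applied to~$N(P,Q)$ and the type~$(t-a,t-b)$, extends~$(P,Q)$ to a frame of type~$(t,t)$ whose neighborhood has at least $2^k-1\geq2^{k-1}+k^{21}$ vertices. From this neighborhood we can remove a copy of~$\Tr_k$, and hence of~$F$, at least~$k^{20}$ times.
\end{proof}

The following theorem is our finite counterpart of the analysis of equality in~\cite{CoR}. It is important that the number of exceptional vertices does not depend on~$|V|$.

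\begin{theorem}\label{thm:qr}
Let $k^3\leq t\leq k^6$ and~$\eta=12k/t$. If a tournament~$T$ on a set~$V$ of at least~$2^{2t}$ vertices does not contain~$H_t$, then it has the following properties.
\begin{itemize}
\item $Q_1(\eta)$: For every~$A\subseteq V$ with $|A|\geq2^{-k-1}|V|$, all but at most~$2^{4k}$ vertices~$x\in V$ satisfy
$$
  \min\{|N_A^+(x)|,|N_A^-(x)|\}\geq\frac{1-\eta}2|A|.
$$
\item $Q_2(\eta)$: There is a set~$Z$ of at most~$2^{4k}$ vertices such that every frame~$(P,Q)$ of size~$j\leq2k$ with no vertex in~$Z$ satisfies
$$
  |N(P,Q)|\leq(1+k\eta)2^{-j}|V|.
$$
\end{itemize}
\end{theorem}

\begin{proof}
Put~$L=2^{3k}$. We will use the inequality~$1+y\geq2^y$, valid for~$0\leq y\leq1$.

Suppose that~$Q_1(\eta)$ fails for some~$A$. Since $|A|\geq2^{2t-k-1}\geq4/\eta$, every offending vertex~$x$ satisfies
$$
  \max\{|N_A^+(x)|,|N_A^-(x)|\}\geq\frac{1+\eta}2|A|-1\geq\frac{1+\eta/2}2|A|.
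$$
There are more than~$2L$ such vertices, so for~$L$ of them the maximum is attained on the same side. Apply Lemma~\ref{lem:jensen} to the corresponding~$L$ subsets of~$A$, with~$r=t$. As~$t/L\leq\eta/8$, we get a frame of type~$(t,0)$ or~$(0,t)$ whose neighborhood has size at least
$$
  2^{-t}(1+\eta/4)^t|A|\geq2^{-t}\cdot2^{3k}\cdot2^{2t-k-1}\geq2^k\cdot2^t.
$$
By Lemma~\ref{lem:gain}, $T$ contains~$H_t$, a contradiction.

\medskip

For~$Q_2(\eta)$, call a frame of size at most~$2k$ \emph{heavy} if it violates the required bound. The empty frame is not heavy. Take a maximal family of pairwise vertex-disjoint heavy frames, and let~$Z$ be the set of their vertices. Every heavy frame has a vertex in~$Z$. If the family has at most~$(2k+1)^2L$ members, then $|Z|\leq2k(2k+1)^2L\leq2^{4k}$ and we are done.

Otherwise~$L$ members have the same type~$(a,b)$. Put~$j=a+b$ and $r=\lfloor t/(2k)\rfloor$. Then~$ar,br\leq t$, $r\geq t/(3k)$ and $r/L\leq k\eta2^{-j-1}$. Apply Lemma~\ref{lem:jensen} to the neighborhoods of these~$L$ frames, with~$A=V$ and $\beta=(1+k\eta)2^{-j}$. The union of the~$r$ frames it selects is a frame of type~$(ar,br)$ whose neighborhood has size at least
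$$
  2^{-jr}(1+k\eta/2)^r|V|\geq2^{k\eta r/2}\cdot2^{2t-jr}\geq2^{2k}\cdot2^{2t-jr}.
$$
Again Lemma~\ref{lem:gain} gives a contradiction.
\end{proof}

\section{The Maximum Density of Unavoidable Digraphs}\label{sec:density}

By~\eqref{eq:size}, the digraph~$H_t$ has very nearly~$2t+\ell/k$ arcs per vertex when~$t\leq k^6$. Since~$k^{50/k}\to1$, the next theorem therefore matches~\eqref{eq:first} up to a factor~$1+o(1)$.

\begin{theorem}\label{thm:embed}
Let~$k$ be sufficiently large, let~$\ell$ satisfy~\eqref{eq:ell}, and let $k^5\leq t\leq k^6$. Then every tournament on
$$
  n\geq k^{50/k}\cdot2^{2t+\ell/k}
$$
vertices contains~$H_t$.
\end{theorem}

\begin{proof}
Suppose that a tournament~$T$ on a set~$V$ of~$n$ vertices does not contain~$H_t$. Below, $c$ and~$C$ denote positive absolute constants whose values may change from line to line.

Put~$u=k^3$. By Lemma~\ref{lem:halving} there is a frame~$(P_0,Q_0)$ of type~$(t-u,t-u)$ whose neighborhood~$U$ satisfies $|U|\geq2^{-2(t-u)}n-1$. Define
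$$
  m=2^{-2u}|U|,\qquad\mu=m^k2^{-\ell}.
$$
Then $m\geq k^{50/k}2^{\ell/k}-2^{-2u}\geq(1-1/k)k^{50/k}2^{\ell/k}$, and so
\begin{equation}\label{eq:mu}
  \mu\geq k^{49}.
\end{equation}
In particular~$m\geq1$, that is, $|U|\geq2^{2u}$. The tournament~$T[U]$ does not contain~$H_u$, since a copy of it together with~$(P_0,Q_0)$ would give~$H_t$.

Thus Theorem~\ref{thm:qr} applies twice. As its conclusions only get weaker when~$\eta$ grows, we see that
\begin{itemize}
\item $T[U]$ has properties~$Q_1(\eta_U)$ and~$Q_2(\eta_U)$, where~$\eta_U=12k^{-2}$;
\item $T$ has properties~$Q_1(\eta_V)$ and~$Q_2(\eta_V)$, where~$\eta_V=12k^{-4}$.
\end{itemize}
Let~$Z$ be the union of the two exceptional sets given by~$Q_2$. We will count copies of~$F$ using the quasi-randomness of~$T[U]$. We will then complete the frame by~$2u$ vertices taken from the whole of~$V$, where the error is much smaller.

Let~$\cF$ be the set of injective maps $\phi\colon[k]\to U\setminus Z$ that preserve the arcs of~$F$ and whose image~$X$ satisfies
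\begin{equation}\label{eq:typical}
  \min\{|N^+(X)|,|N^-(X)|\}\geq\Bigl(\frac{1-\eta_V}2\Bigr)^kn.
\end{equation}
Here and below, neighborhoods without a subscript are taken in~$V$.

\medskip\noindent\emph{Counting copies.}
We first show that
\begin{equation}\label{eq:lower}
  |\cF|\geq c\,2^{-\ell}|U|^k.
\end{equation}
Choose~$\phi(1),\ldots,\phi(k)$ in this order. Write~$X_i=\phi([i])$, with~$X_0=\emptyset$, and $A_i=N_U^+(X_i)$. We maintain the inequalities
\begin{equation}\label{eq:nested}
  |A_i|\geq\Bigl(\frac{1-\eta_U}2\Bigr)^i|U|,\qquad
  \min\{|N^+(X_i)|,|N^-(X_i)|\}\geq\Bigl(\frac{1-\eta_V}2\Bigr)^in.
\end{equation}
For~$i\leq k$ their right-hand sides are at least~$2^{-k-1}|U|$ and~$2^{-k-1}n$, respectively, so~$Q_1$ applies to all these sets.

The vertex~$\phi(i)$ is taken from~$A_{i-1}$ if~$i<k$, and from~$A_h$ if~$i=k$. This ensures that the arcs of~$F$ are preserved. We forbid the vertices of~$Z\cup X_{i-1}$, those that are exceptional in~$Q_1(\eta_U)$ for~$A_{i-1}$, and those that are exceptional in~$Q_1(\eta_V)$ for~$N^+(X_{i-1})$ or~$N^-(X_{i-1})$. Any other choice preserves~\eqref{eq:nested}, and at the end~\eqref{eq:typical} holds.

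At most~$5\cdot2^{4k}+k$ vertices are forbidden at each step, out of at least $2^{2u-k-1}$ candidates, so the forbidden fraction is below~$1/k$. Since $\sum_{i<k}(i-1)+h=\ell$, we obtain
$$
  |\cF|\geq\Bigl(1-\frac1k\Bigr)^k\Bigl(\frac{1-\eta_U}2\Bigr)^\ell|U|^k.
$$
This gives~\eqref{eq:lower}, because~$\ell\eta_U\leq6$.

\medskip\noindent\emph{Counting intersecting pairs.}
For~$J\subseteq[k]$, let~$e(J)$ be the number of arcs of~$F$ inside~$J$. Any injective map $J\to U\setminus Z$ has at most
\begin{equation}\label{eq:extend}
  C\,2^{-\ell+e(J)}|U|^{k-|J|}
\end{equation}
extensions that belong to~$\cF$. Indeed, place the remaining vertices of~$F$ one at a time. A vertex with~$d$ neighbors already placed must go to the neighborhood of a frame of size~$d$ with vertices in~$U\setminus Z$. By~$Q_2(\eta_U)$ this leaves at most $(1+12/k)2^{-d}|U|$ possibilities, and the numbers~$d$ add up to~$\ell-e(J)$.

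For~$1\leq j\leq k$, let~$M_j$ be the number of ordered pairs~$(\phi,\psi)\in\cF^2$ whose images have exactly~$j$ common vertices, and let $e_j=\max_{|J|=j}e(J)$. To specify such a pair, first choose~$\phi$; the number of choices is bounded by~\eqref{eq:extend} with~$J=\emptyset$. Next choose the set~$J$ that~$\psi$ maps into the image of~$\phi$, and the set~$\psi(J)$, in at most~$\binom kj^2$ ways.

There are now at most~$k$ possibilities for the restriction of~$\psi$ to~$J$. This is because~$J\setminus\{k\}$ induces a transitive tournament in~$F$, which has at most one embedding onto a given set of vertices, so only the image of the vertex~$k$ (if~$k\in J$) remains to be chosen. Applying~\eqref{eq:extend} once more, we get
\begin{equation}\label{eq:pairs}
  M_j\leq Ck\binom kj^2\,2^{-2\ell+e_j}|U|^{2k-j}.
\end{equation}

\medskip\noindent\emph{Completing the frame.}
Let~$\cS$ be the set of sequences $S=(p_1,\ldots,p_u,q_1,\ldots,q_u)$ of distinct vertices of $V\setminus(P_0\cup Q_0)$. For~$S\in\cS$, let~$\cF_S$ consist of those~$\phi\in\cF$ whose image lies in $N(\{p_1,\ldots,p_u\},\{q_1,\ldots,q_u\})$. Put~$a_S=|\cF_S|$, and let~$b_S$ be the number of ordered pairs~$(\phi,\psi)\in\cF_S^2$ with intersecting images, the pairs with~$\phi=\psi$ included.

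Fix~$\phi\in\cF$ with image~$X$. We have~$\phi\in\cF_S$ if and only if all~$p_i$ lie in~$N^-(X)$ and all~$q_i$ lie in~$N^+(X)$. When the entries of~$S$ are chosen one by one, at most~$2t$ vertices are unavailable at each step. By~\eqref{eq:typical}, each entry therefore has at least
$$
  (1-k\eta_V)2^{-k}n-2t\geq(1-13/u)2^{-k}n
$$
choices. Together with~\eqref{eq:lower}, this gives
\begin{equation}\label{eq:moment1}
  \sum_{S\in\cS}a_S\geq c\,2^{-\ell}|U|^k(2^{-k}n)^{2u}=c\,n^{2u}\mu.
\end{equation}

Now fix a pair counted by~$M_j$. The union of its two images has~$2k-j$ vertices, none of them in~$Z$. By~$Q_2(\eta_V)$, both maps belong to~$\cF_S$ for at most $\bigl((1+12/u)2^{-(2k-j)}n\bigr)^{2u}$ sequences~$S$. Hence, by~\eqref{eq:pairs},
\begin{equation}\label{eq:moment2}
  \sum_{S\in\cS}b_S\leq C\,n^{2u}\mu^2\sum_{j=1}^k\sigma_j,\qquad\text{where}\quad
  \sigma_j=k\binom kj^2m^{-j}2^{e_j}.
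\end{equation}

Let us estimate the last sum. Since~$e_k=\ell$, we have $\sigma_k=k/\mu\leq k^{-48}$. For~$j<k$ we use $e_j\leq\binom j2$ and $m=\mu^{1/k}2^{\ell/k}\geq\mu^{1/k}2^{(k-2)/2}$, which give
$$
  \sigma_j\leq k\binom kj^2\mu^{-j/k}\,2^{-j(k-1-j)/2}.
$$
In particular, $\sigma_{k-1}\leq k^3\mu^{-1/2}\leq k^{-43/2}$ by~\eqref{eq:mu}. For~$1\leq j\leq k-2$, put $i=\min\{j,k-1-j\}\geq1$. Then $\binom kj\leq k^{i+1}$ and $j(k-1-j)\geq i(k-1)/2$, so
$$
  \sigma_j\leq k^3\bigl(k^22^{-(k-1)/4}\bigr)^i\leq k^52^{-(k-1)/4}.
$$
Altogether, $\sum_j\sigma_j\leq k^{-21}$ for large~$k$.

Finally, apply Tur\'an's theorem to the graph on~$\cF_S$ in which two maps are adjacent when their images intersect. It has~$a_S$ vertices and~$(b_S-a_S)/2$ edges. It has no independent set of size~$k^{20}$, since such a set, together with~$S$ and~$(P_0,Q_0)$, would form a copy of~$H_t$. Therefore $a_S^2\leq k^{20}b_S$ for every~$S$. By~\eqref{eq:moment1}, the Cauchy--Schwarz inequality and~\eqref{eq:moment2},
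$$
  c\,n^{4u}\mu^2\leq\Bigl(\sum_{S\in\cS}a_S\Bigr)^2\leq n^{2u}k^{20}\sum_{S\in\cS}b_S\leq\frac Ck\,n^{4u}\mu^2.
$$
For large~$k$ this is a contradiction.
\end{proof}

\begin{remark*}
The theorem gives no new bound on~$\vec r(\Tr_k)$. The proof does find transitive tournaments of order~$k-1$ in neighborhoods of nominal size about~$2^{k/2}$, but it selects these neighborhoods from a far larger tournament.
\end{remark*}

It remains to fit the parameters to a given~$n$.

\begin{theorem}\label{thm:density}
For every sufficiently large~$n$ there is a weakly connected $n$-unavoidable digraph~$D_n$ with
$$
  v(D_n)=\Theta\bigl((\log n)^{21/5}\bigr),\qquad\frac{e(D_n)}{v(D_n)}\geq\log n-O(\epsilon(n)).
$$
Consequently, \eqref{eq:ramsey} holds, and its $o(1)$ term is $O(\rho^{-1/5}\log\rho)$.
\end{theorem}

\begin{proof}
Put
$$
  \kappa=\Bigl\lfloor\frac{(\log n)^{1/5}}2\Bigr\rfloor,\qquad\theta=\log n-\frac{51\log\kappa}\kappa.
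$$
Choose the integer~$t$ so that~$x=\theta-2t$ lies in $(\kappa/2,\kappa/2+2]$, and let $k=\lceil2x\rceil+1$ and $\ell=\lceil kx\rceil$. Then $(k-2)/2<x\leq(k-1)/2$, so~\eqref{eq:ell} holds. Also $\kappa+2\leq k\leq\kappa+5$, whence $t=(16+o(1))k^5$. Since
$$
  2t+\frac\ell k+\frac{50\log k}k\leq\theta+\frac{51\log k}k\leq\log n,
$$
Theorem~\ref{thm:embed} shows that~$D_n=H_t$ is $n$-unavoidable. By~\eqref{eq:size}, it has the stated number of vertices, and
$$
  \frac{e(D_n)}{v(D_n)}=\frac{2t+\ell/k}{1+2tk^{-21}}\geq\theta(1-2tk^{-21})=\log n-O\Bigl(\frac{\log k}k\Bigr).
$$

The lower bound in~\eqref{eq:ramsey} is contained in~\eqref{eq:first}. For the upper bound take~$D_n$ with $n=\lceil2^{\rho+\delta}\rceil$, where~$\delta$ is a sufficiently large constant multiple of~$\rho^{-1/5}\log\rho$.
\end{proof}

\section{Unavoidable Digraphs of Prescribed Order}\label{sec:order}

We now pack the digraphs of Theorem~\ref{thm:density}. In this section~$n$ is large and $\tau=\lceil n/(\log n)^2\rceil$.

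Given an integer~$n_1\leq n$, define $n_{i+1}=n_i-v(D_{n_i})$ for as long as~$n_i\geq\tau$. If~$n_1,\ldots,n_w\geq\tau$, then the disjoint union of $D_{n_1},\ldots,D_{n_w}$ is $n_1$-unavoidable, because its components can be found and removed one after another. It has~$n_1-n_{w+1}$ vertices. As $\log n_i=(1+o(1))\log n$ for~$i\leq w$, each component has $\Theta((\log n)^{21/5})$ vertices, and the total number of arcs is at least
\begin{equation}\label{eq:packing}
\begin{split}
  \sum_{i=1}^w(n_i-n_{i+1})&\bigl(\log n_i-O(\epsilon(n))\bigr)\\
  &\geq\log\frac{n_1!}{n_{w+1}!}-O\bigl((n_1-n_{w+1})\epsilon(n)\bigr).
\end{split}
\end{equation}

\begin{theorem}\label{thm:order}
Uniformly for $(\log n)^6\leq s\leq n$, the maximum number of arcs in an $n$-unavoidable digraph on~$s$ vertices is
$$
  \log\frac{n!}{(n-s)!}-O(s\epsilon(n)).
$$
In particular, $f(n)=\log n!-O(n\epsilon(n))$.
\end{theorem}

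\begin{proof}
The upper bound is~\eqref{eq:first}. For the lower bound, start from~$n_1=n$ and take the largest~$w$ with~$n_w\geq\tau$ and~$n_{w+1}\geq n-s$. To the union of $D_{n_1},\ldots,D_{n_w}$ add $z=n_{w+1}-(n-s)$ isolated vertices. By~\eqref{eq:packing}, it suffices to check that $z\log n=O(s\epsilon(n))$.

If~$n_{w+1}\geq\tau$, then the next component did not fit, so $z=O((\log n)^{21/5})$, while~$s\geq(\log n)^6$. If~$n_{w+1}<\tau$, then~$z<\tau$ and~$s>n-\tau$. The required bound holds in both cases.
\end{proof}

To make the digraph connected, we set aside a small part of the tournament before packing.

\begin{lemma}\label{lem:hub}
Every tournament~$T$ on~$n$ vertices has a vertex~$r$ and sets $R\subseteq N^+(r)$ and $W\supseteq R\cup\{r\}$, with~$|W|\leq7\tau$, such that
\begin{enumerate}
\item every vertex outside~$W$ is beaten by at least~$n/(2(\log n)^4)$ vertices of~$R$;
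\item every vertex of~$W\setminus R$ can be reached from~$r$ by a directed path inside~$W\setminus R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$r$ have maximum outdegree, and for~$x\neq r$ put $\gamma(x)=|N^+(r)\cap N^-(x)|$. If~$x\in N^+(r)$, then~$\gamma(x)$ is the indegree of~$x$ in~$T[N^+(r)]$. If~$x\in N^-(r)$ has outdegree~$d$ in~$T[N^-(r)]$, then
$$
  1+d+|N^+(r)|-\gamma(x)=|N^+(x)|\leq|N^+(r)|,
$$
so~$\gamma(x)\geq d+1$. Any~$2\tau$ vertices induce a tournament with average indegree and outdegree larger than~$\tau-1$. Hence the set $E=\{x\neq r:\gamma(x)<\tau\}$ has at most~$2\tau$ elements in each of~$N^+(r)$ and~$N^-(r)$.

If~$E\cap N^-(r)$ is nonempty, take a directed Hamiltonian path in it. Its first vertex~$x_0$ has~$\gamma(x_0)\geq1$, so there is a vertex~$y$ with $r\to y\to x_0$. If~$E\cap N^-(r)$ is empty, let~$y$ be any vertex of~$N^+(r)$.

Form~$R$ by including each vertex of~$N^+(r)\setminus\{y\}$ independently with probability~$(\log n)^{-2}$. For every vertex outside~$E\cup\{r\}$, the expected number of vertices of~$R$ that beat it is at least~$(\tau-1)(\log n)^{-2}$. By Chernoff's bound and the union bound, we can fix~$R$ so that~$|R|\leq2\tau$ and all these numbers are at least~$n/(2(\log n)^4)$.

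Put $W=R\cup E\cup\{r,y\}$. Then $|W|\leq6\tau+2\leq7\tau$, and the first property holds. For the second, the vertices of~$W\cap N^+(r)$ are beaten by~$r$, and the path $r\to y\to x_0\to\cdots$ covers~$W\cap N^-(r)$ and avoids~$R$.
\end{proof}

\begin{theorem}\label{thm:connected}
We have $g(n)=\log n!-O(n\epsilon(n))$.
\end{theorem}

\begin{proof}
Only the lower bound needs proof. Start from~$n_1=n-7\tau$ and take~$w$ with $n_w\geq\tau>n_{w+1}$. Then $w=O(n/(\log n)^{21/5})$, so $w<n/(2(\log n)^4)$.

We build a digraph~$G$ from the disjoint union of $D_{n_1},\ldots,D_{n_w}$. Pick a vertex~$y_i$ in each~$D_{n_i}$, and add new vertices $r_0,z_1,\ldots,z_w$ with arcs $r_0\to z_i\to y_i$. So far we have at most $n-7\tau+w+1\leq n$ vertices. Bring their number up to~$n$ by attaching a directed path that starts at~$r_0$. The digraph~$G$ is weakly connected, and by~\eqref{eq:packing}
$$
  e(G)\geq\log n!-8\tau\log n-O(n\epsilon(n))=\log n!-O(n\epsilon(n)).
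$$

Let~$T$ be any tournament on~$n$ vertices, and take~$r$, $R$ and~$W$ from Lemma~\ref{lem:hub}. There are at least~$n_1$ vertices outside~$W$, so we can embed the union of the~$D_{n_i}$ there. By the first property in the lemma, we can then map $z_1,\ldots,z_w$ to distinct vertices of~$R$ that beat the images of $y_1,\ldots,y_w$, respectively. Map~$r_0$ to~$r$.

Let~$V'$ consist of~$r$ and all vertices of~$T$ not used so far. Every vertex of~$V'$ can be reached from~$r$ inside~$V'$. For the vertices of~$R$ this is immediate, and for those of~$W\setminus R$ it is the second property in the lemma. A vertex outside~$W$ is beaten by more than~$w$ vertices of~$R$, hence by an unused one.

Now take a longest directed path in~$T[V']$ that starts at~$r$. If it missed a vertex of~$V'$, then by reachability some missed vertex~$x$ would be beaten by a vertex of the path. Inserting~$x$ right after the last such vertex would give a longer path. So the path covers~$V'$, and it completes the embedding of~$G$.
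\end{proof}

\begin{remark*}
The exponent~$1/5$ in~$\epsilon(n)$ comes from the choices~$u=k^3$ and~$t\geq k^5$ in Theorem~\ref{thm:embed}, and we do not claim that it is best possible. The true order of magnitude of~$\log n!-f(n)$ is not determined here.
\end{remark*}

\newcommand{\etalchar}[1]{$^{#1}$}
\end{document}
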